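\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mh}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}

\begin{document}

\begin{center}
\LARGE \textbf{Intertwining operators for graded Hecke algebras:\\
all finite Coxeter groups, complex parameters}\\[4mm]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}\\
Solleveld proved that the normalized intertwining operators span all homomorphisms between
unitarily induced discrete series representations of a graded Hecke algebra, when the root system
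is crystallographic and the parameters are real. We remove the first hypothesis, and we replace
the second by an explicit condition on complex parameters which is necessary and sufficient.
We also show that the endomorphism algebras are untwisted group algebras of R-groups.
Every graded Hecke algebra is isomorphic to one that satisfies our condition, so we obtain a
classification of the irreducible representations, in terms of discrete series, in all cases.\\[2mm]
\textbf{Mathematics Subject Classification (2020).}\\
20C08, 20F55

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A graded Hecke algebra $\mh H$ can be attached to every finite root system $R$, crystallographic
or not, and to every choice of complex parameters $k_\alpha$ invariant under the reflection group $W$.
Its irreducible modules can be classified by the method of Harish-Chandra and Langlands as soon as
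one controls the homomorphisms between modules induced from the discrete series. In this paper we
determine for which $R$ and $k$ these homomorphisms behave as they do for reductive groups.

An induction datum $\xi = (P,\delta,\lambda)$ consists of a set $P$ of simple roots, a discrete
series representation $\delta$ of $\mh H_P$ and a twist $\lambda$. It is called unitary if
$\Re \lambda = 0$, and positive if $\Re \lambda$ is dominant. It gives an induced module $\pi(\xi)$
and intertwiners $\pi(w,\xi) : \pi(\xi) \to \pi(w\xi)$, which depend rationally on $\lambda$.
The main result of Solleveld \cite[Theorem 0.1]{Sol} is statement a) of Theorem \ref{thm:0.1} below,
for crystallographic $R$ and real $k$. Both hypotheses are needed in his proof, which passes to an
affine Hecke algebra with positive parameters and invokes the work of Delorme and Opdam on its Schwartz
algebra \cite{DeOp1}. For those affine Hecke algebras Delorme and Opdam \cite{DeOp2} also identified
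the endomorphism algebras with twisted group algebras of R-groups, and they showed that the twist is
trivial for classical types. Without the two hypotheses one has the Langlands classification
\cite{KrRa} and Chan's computation of the extensions between tempered and discrete series modules
\cite{Cha}, but we know of no description of the intertwiners.

To state our condition, suppose first that $R$ is irreducible. If it has two $W$-orbits, we normalize
the roots and define a finite set $E(R)$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
R & \text{parameter } k_1 & \text{parameter } k_2 & E(R) \\ \hline
B_n & \pm e_i \pm e_j & \pm e_i & 0, \frac12, 1, \frac32, \ldots, n-1 \\
F_4 & \pm e_i \pm e_j & \text{length } 1 &
0, \frac16, \frac14, \frac13, \frac12, \frac35, \frac23, \frac34, \frac56, 1, \frac32, 2, 3 \\
I_2(2n) & \text{length } 1 & \text{length } 1 &
0, \; \cos(j\pi/2n)^{\pm 1} \quad (j \text{ odd}, \ 0<j<n)
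\end{array}
\]
Up to rescaling this includes $C_n$ and $G_2$. We call $k$ \emph{admissible} if at least one of the
following holds:
\begin{description}
\item[(i)] all $k_\alpha$ lie on one line $z \mh R$ with $\Re z \neq 0$;
\item[(ii)] $R$ has two orbits, $\Re k_1 \neq 0$ and $|\Re k_2 / \Re k_1| \notin E(R)$.
\end{description}
For general $R$ we require this on every irreducible component. Real parameters are admissible.
For Weyl groups the ratios in the table are familiar from the classification of residual points
\cite{HeOp,OpSo}.

\begin{thm}\label{thm:0.1}
For any finite root system $R$ and any complex $k$, the following are equivalent.
\begin{description}
\item[a)] For all unitary $\xi,\eta$ the operators $\pi(w,\xi)$ with $w\xi \cong \eta$ are regular
and invertible, and span $\Hom_{\mh H}(\pi(\xi),\pi(\eta))$.
\item[b)] For every unitary $\xi$, all the modules $\pi(w\xi)$ are isomorphic.
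\item[c)] For every unitary $\xi$, the module $\pi(\xi)$ is completely reducible.
\item[d)] $k$ is admissible.
\end{description}
\end{thm}

Even if $k$ is not admissible, the conclusions hold at every unitary $\xi$ where no rank one
$c$-function vanishes, see Theorems \ref{thm:5.3} and \ref{thm:6.1}. The next result settles the three
questions raised after \cite[Theorem 7.1]{Sol}.

\begin{thm}\label{thm:0.2}
The intertwiners can be normalized so that $\pi(u,w\xi)\pi(w,\xi) = \pi(uw,\xi)$ and so that, for
real $k$ and unitary $\xi$, they are unitary. If $k$ is admissible and $\xi$ is unitary, they give an
algebra isomorphism $\mh C[\mf R_\xi] \cong \End_{\mh H}(\pi(\xi))$, where $\mf R_\xi$ is the R-group
\eqref{eq:R}.
\end{thm}

Combining this with Langlands' arguments we get:

\begin{thm}\label{thm:0.3}
Let $k$ be admissible. Then $\End_{\mh H}(\pi(\xi)) \cong \mh C[\mf R_\xi]$ for all positive $\xi$.
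The irreducible $\mh H$-modules are parametrized by the pairs $(\xi,\rho)$, where $\xi$ runs through
representatives of the association classes of positive induction data and
$\rho \in \mathrm{Irr}(\mf R_\xi)$.
\end{thm}

Rescaling the polynomial generators gives $\mh H(k) \cong \mh H(zk)$ for $z \in \mh C^\times$, and
$zk$ is admissible for all but finitely many $z$ on the unit circle. So Theorem \ref{thm:0.3} applies to
every graded Hecke algebra. For admissible $k$ we prove all these properties also for crossed products
with diagram automorphisms. We do not compute the endomorphism algebras at the zeros of the
$c$-functions, and we do not address the $W$-types of tempered modules \cite[Theorem 0.4]{Sol}.
\vspace{2mm}

We close with an overview of the sections and of their sources. Section 1 recalls constructions of
Lusztig \cite{Lus}. In Section 2 we show that for real $k$ the discrete series is unitary, by
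integrating over a Weyl chamber. The inner product is modelled on those of Heckman--Opdam \cite{HeOp}
and Ciubotaru--Opdam--Trapa \cite{COT}; unitary induction is due to Barbasch--Moy \cite{BaMo}.
Section 3 passes from complex to real parameters, one central character at a time. This is a variation
on Lusztig's second reduction theorem, and the same principle underlies the isomorphisms with quiver
Hecke algebras in \cite{BrKl,Rou,Den}. Section 4 contains a form of the usual geometric lemma, and
Section 5 treats the regularity of the intertwiners. The main argument is in Section 6. Like Heiermann
\cite{Hei} in the supercuspidal case, we consider endomorphisms of a whole family of induced modules.
We find a nil-Hecke algebra among them, and this replaces the Schwartz algebra. The definition of
the R-group follows Knapp--Stein \cite{KnSt} and \cite{DeOp2}. In Section 7 we locate the zeros of the
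$c$-functions. The only fact we borrow from the classification of discrete series is the list of their
central characters in type $B_3$, which is used for $F_4$ with $k_2/k_1 \notin \mh R$. Section 8 deals
with positive data, along the lines of \cite{Eve,KrRa} and \cite[Section 7]{Sol}.

\section{Graded Hecke algebras}

Let $\mf a$ be a Euclidean space with complexification $\mf t$, and let $R \subset \mf a^*$ be a finite
reduced root system, with no integrality condition. We fix a basis $\Pi$, with positive roots $R^+$,
and a $W$-invariant function $k : R \to \mh C$. Put $A = S(\mf t^*)$. The algebra $\mh H = \mh H(k)$ is
$\mh C[W] \otimes A$, with both factors as subalgebras and with
\[
x s_\alpha - s_\alpha s_\alpha(x) = k_\alpha \inp{x}{\alpha^\vee} \qquad x \in \mf t^*, \ \alpha \in \Pi .
\]
Its center is $A^W$; see \cite{KrRa} for these facts in the noncrystallographic case. Multiplying an
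orbit of roots and its parameter by the same positive number does not change $\mh H$.

Let $\Gamma$ be a finite group that acts orthogonally on $\mf a$ and preserves $\Pi$ and $k$. We write
$W' = \Gamma \ltimes W$ and $\mh H' = \Gamma \ltimes \mh H$, and we give the elements of $\Gamma$
length zero. The introduction concerns $\Gamma = 1$. For $f \in A$ and $w \in W'$ we have
\begin{equation}\label{eq:tri}
f w \in w \cdot w^{-1}(f) + \sum\nolimits_{\ell(u) < \ell(w)} u A .
\end{equation}
Put $R(w) = R^+ \cap w^{-1}(-R^+)$. For $\alpha \in \Pi$ the element
$\phi_{s_\alpha} = s_\alpha \alpha - k_\alpha$ satisfies $f \phi_{s_\alpha} = \phi_{s_\alpha} s_\alpha(f)$
and $\phi_{s_\alpha}^2 = k_\alpha^2 - \alpha^2$. For $g \in \Gamma$ let $\phi_g = g$. Multiplying along
a reduced expression of $w$ we obtain
\begin{equation}\label{eq:phi}
\phi_w \in w \prod\nolimits_{\alpha \in R(w)} \alpha + \sum\nolimits_{\ell(u) < \ell(w)} uA ,
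\qquad f \phi_w = \phi_w w^{-1}(f) .
\end{equation}
For $w \in W$ these two properties determine $\phi_w \in \mh H$, as one sees by applying \eqref{eq:tri}
to a longest term in the difference of two solutions. So the reduced expression is immaterial. Define
\[
d_w = \prod\nolimits_{\alpha \in R(w)} (\alpha + k_\alpha), \qquad \tau_w = \phi_w d_w^{-1}, \qquad
c_\alpha = (\alpha + k_\alpha)/\alpha .
\]
As in \cite[Section 5]{Lus} it follows that $w \mapsto \tau_w$ identifies $\mh C(\mf t) \rtimes W'$
with $\mh H' \otimes_A \mh C(\mf t)$, and that
\begin{equation}\label{eq:s}
s_\alpha + 1 = (\tau_{s_\alpha} + 1) c_\alpha \qquad \alpha \in \Pi .
\end{equation}

For $P \subset \Pi$ we have the root system $R_P$ and the group $W_P$, with longest element $w_P$.
Let $\mf a_P$ be the span of $P^\vee$ and $\mf a^P$ its orthogonal complement, so that
$\mf t = \mf t_P \oplus \mf t^P$. The parabolic subalgebras are
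\[
\mh H_P = \mh C[W_P] \otimes S(\mf t_P^*) \quad \text{and} \quad
\mh H^P = \mh C[W_P] \otimes A = \mh H_P \otimes S(\mf t^{P*}) .
\]
We write $W'^P = \{ w \in W' : w(P) \subset R^+ \}$ and $W'(P,Q) = \{ w \in W' : w(P) = Q \}$, and
similarly for $W$. By \eqref{eq:s}, conjugation by $\tau_w$ with $w \in W'(P,Q)$ is an isomorphism
$\psi_w : \mh H^P \to \mh H^Q$ with $\psi_w(x) = w(x)$ and $\psi_w(s_\alpha) = s_{w(\alpha)}$.

A finite dimensional $\mh H_P$-module will be called \emph{discrete} if the real parts of its weights
lie in $\mf a_P^{--} = \sum_{\alpha \in P} \mh R_{<0} \alpha^\vee$. The irreducible discrete modules
form the discrete series. An induction datum is a triple $\xi = (P,\delta,\lambda)$ with
$(\delta,V_\delta)$ in the discrete series of $\mh H_P$ and $\lambda \in \mf t^P$. It gives an
$\mh H^P$-module $\delta_\lambda$ and an $\mh H'$-module
\[
\pi(\xi) = \Ind_{\mh H^P}^{\mh H'} \delta_\lambda = \bigoplus\nolimits_{u \in W'^P} u \otimes V_\delta .
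\]
For $w \in W'(P,Q)$ we put $w\xi = (Q, \delta \circ \psi_w^{-1}, w\lambda)$, and we call data equivalent
to some $w\xi$ associate to $\xi$. Throughout, $\eta = (Q,\sigma,\mu)$ denotes a second induction datum.

\section{Unitary representations}

In this section $k$ is real. For $x \in \mf a^*$ put
\[
\tilde x = x - \tfrac12 \sum\nolimits_{\alpha \in R^+} k_\alpha \inp{x}{\alpha^\vee} s_\alpha .
\]
A check on the generators of $W'$ shows that $w \tilde x w^{-1} = \widetilde{w(x)}$. A module is unitary
if it has a $W'$-invariant inner product for which all $\tilde x$ are skew-adjoint. The adjoint of $x$
is then $-w_\Pi \cdot w_\Pi(x) \cdot w_\Pi$, so this agrees with \cite[Section 6]{Sol}. It also follows
that every weight $\gamma$ of a finite dimensional unitary $\mh H$-module satisfies
\begin{equation}\label{eq:herm}
-\overline{\gamma} \in W \gamma ,
\end{equation}
because the weights of each irreducible summand are permuted by $\gamma \mapsto -w_\Pi \overline\gamma$.

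\begin{thm}\label{thm:2.1}
Suppose that $\Pi$ spans $\mf a^*$. Then every discrete $\mh H$-module $V$ is unitary.
\end{thm}
\emph{Proof.}
Choose a $W$-invariant inner product $(\,,\,)$ on $V$. We use the coordinates
$y_\alpha = \inp{y}{\alpha^\vee}$, $\alpha \in \Pi$, on $\mf a^*$, and we let $C$ be the cone where they
are all nonnegative. The eigenvalues of the fundamental weights on $V$ have negative real parts, so
$e^y \in \End_{\mh C}(V)$ decays exponentially on $C$. Hence
\[
B(u,v) = \int_C (e^y u, e^y v) \, dy
\]
is an inner product. Let $B_\alpha$ be the same integral over the wall $y_\alpha = 0$ of $C$. On that
wall $y$ commutes with $s_\alpha$, so $B_\alpha$ is $s_\alpha$-invariant. Integrating the derivative of
$(e^y u, e^y v)$ in the direction $x \in \mf a^*$ gives
\[
B(xu,v) + B(u,xv) = - \sum\nolimits_{\alpha \in \Pi} \inp{x}{\alpha^\vee} B_\alpha(u,v) .
\]
For every root $\alpha$ the form $B(s_\alpha u,v) + B(u,s_\alpha v)$ is $s_\alpha$-invariant as well.
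Since $k$ is real, we find $s_\alpha$-invariant forms $B'_\alpha$, independent of $x$, such that
\[
B(\tilde x u,v) + B(u,\tilde x v) = \sum\nolimits_{\alpha \in R^+} \inp{x}{\alpha^\vee} B'_\alpha(u,v) .
\]
The $W$-invariant inner product $\inp{u}{v} = \sum_{w \in W} B(wu,wv)$ therefore satisfies
\[
\inp{\tilde x u}{v} + \inp{u}{\tilde x v} =
\sum_{\alpha \in R^+} \sum_{w \in W} \inp{w(x)}{\alpha^\vee} B'_\alpha(wu,wv) .
\]
In the inner sum the terms for $w$ and $s_\alpha w$ cancel. $\qquad \Box$

\begin{prop}\label{prop:2.2}
If $\xi$ is unitary, then $\pi(\xi)$ is unitary for the inner product of $\Ind_{W_P}^{W'} V_\delta$.
\end{prop}
\emph{Proof.}
The $\mh H^P$-module $\delta_\lambda$ is unitary by Theorem \ref{thm:2.1}. By equivariance it suffices
to show that
\[
\inp{\tilde x (1 \otimes v)}{u \otimes v'} + \inp{1 \otimes v}{\tilde x (u \otimes v')} = 0
\qquad u \in W'^P .
\]
For $u = 1$ this is the unitarity of $\delta_\lambda$. For $u \neq 1$, and with $S = R^+ \setminus R_P$,
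the left hand side equals
\[
-\tfrac12 \Big( \sum_{\alpha \in S} + \sum_{\alpha \in u(S)} \Big)
k_\alpha \inp{x}{\alpha^\vee} \inp{s_\alpha \otimes v}{u \otimes v'} .
\]
Only roots with $s_\alpha W_P = u W_P$ contribute. For these $u(S) = s_\alpha(S)$, so $\alpha \in S$ if
and only if $-\alpha \in u(S)$. Thus the two sums cancel. $\qquad \Box$

\section{Changing the parameters}

From here on $k$ is complex. We write $(k,\gamma) \sim (k^\flat,\gamma^\flat)$, for two parameter
functions and two points of $\mf t$, if for all $\alpha \in R$
\[
\alpha(\gamma) = 0 \Leftrightarrow \alpha(\gamma^\flat) = 0 \quad \text{and} \quad
\alpha(\gamma) = k_\alpha \Leftrightarrow \alpha(\gamma^\flat) = k^\flat_\alpha .
\]
Stabilizers in $W$ are generated by reflections, so in this case $\nu = w\gamma \mapsto
\nu^\flat = w\gamma^\flat$ is a bijection $W\gamma \to W\gamma^\flat$. Let
$\hat A = \prod_{\nu \in W\gamma} \hat A_\nu$ be the formal completion of $A$ at $W\gamma$, and let
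$\hat K$ be its total ring of fractions. The algebras $\hat{\mh H}^P = \mh C[W_P] \otimes \hat A$ and
$\hat{\mh H} = \hat{\mh H}^\Pi$ lie in $\hat K \rtimes W = \bigoplus_w \tau_w \hat K$. Finite
dimensional $\hat{\mh H}$-modules are the same as finite dimensional $\mh H$-modules with weights in
$W\gamma$. We mark the objects attached to $(k^\flat,\gamma^\flat)$ with $\flat$.

\begin{lem}\label{lem:3.1}
Suppose that $(k,\gamma) \sim (k^\flat,\gamma^\flat)$. There is an isomorphism
$\Phi : \hat K^\flat \rtimes W \to \hat K \rtimes W$ with
\[
\Phi(\tau_w^\flat) = \tau_w, \qquad \Phi(x) = \big( x + \inp{x}{\nu^\flat - \nu} \big)_{\nu \in W\gamma},
\qquad \Phi(s_\alpha + 1) = (s_\alpha + 1) u_\alpha ,
\]
for $x \in \mf t^*$ and $\alpha \in \Pi$, where the $\nu$-component of $u_\alpha \in \hat A$ is an
invertible power series in $\alpha - \alpha(\nu)$. It maps $\hat{\mh H}^{P\flat}$ onto $\hat{\mh H}^P$
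for every $P$, and pulling back a module along $\Phi$ replaces each weight $\nu$ by $\nu^\flat$.
\end{lem}
\emph{Proof.}
The translations from $\nu$ to $\nu^\flat$ give a $W$-equivariant isomorphism $\hat A^\flat \to \hat A$,
which extends to the crossed products. With $y = \alpha - \alpha(\nu)$, the $\nu$-components of
$c_\alpha$ and $\Phi(c^\flat_\alpha)$ are
\[
\frac{y + \alpha(\nu) + k_\alpha}{y + \alpha(\nu)} \quad \text{and} \quad
\frac{y + \alpha(\nu^\flat) + k^\flat_\alpha}{y + \alpha(\nu^\flat)} .
\]
By hypothesis they have the same order at $y = 0$. Hence $u_\alpha = \Phi(c_\alpha^\flat)/c_\alpha$ is
as claimed, and \eqref{eq:s} gives the rest. $\qquad \Box$
\\[2mm]

Let $r_\epsilon = \Re + \epsilon \Im$, both on $\mh C$ and on $\mf t$. For all sufficiently small
$\epsilon > 0$ we have
\begin{equation}\label{eq:real}
(k,\gamma) \sim (r_\epsilon k, r_\epsilon \gamma) ,
\end{equation}
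and $\Phi$ turns discrete modules into discrete modules, because $\mf a_P^{--}$ is open in $\mf a_P$.

\begin{cor}\label{cor:3.2}
Suppose that $\Pi$ spans $\mf a^*$. Let $V$ be a discrete $\mh H$-module and $\gamma$ a weight of $V$.
\begin{description}
\item[a)] $V$ is completely reducible.
\item[b)] $-\gamma \in W\gamma$.
\item[c)] The roots $\alpha$ with $\alpha(\gamma) \in \{0,k_\alpha\}$ span $\mf a^*$. In particular
$\gamma \in \sum_\alpha k_\alpha \mf a$.
\end{description}
\end{cor}
\emph{Proof.}
We may assume that all weights lie in $W\gamma$. Part a), which also follows from
\cite[Theorem 1.2]{Cha}, is a consequence of \eqref{eq:real} and Theorem \ref{thm:2.1}.\\
b) By \eqref{eq:herm}, $-r_\epsilon \gamma \in W r_\epsilon \gamma$ for all small $\epsilon > 0$. Some
$w \in W$ works for two values of $\epsilon$, and then $w\gamma = -\gamma$.\\
c) By \eqref{eq:real} we may assume that $k$ is real. Suppose that all these roots vanish on some
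$\zeta \in \mf a \setminus \{0\}$. For small $z \in \mh C$ we have $(k,\gamma) \sim (k,\gamma + z\zeta)$,
so $\gamma + z\zeta$ is a weight of a discrete module. By \eqref{eq:herm} its square
$(\gamma + z\zeta, \gamma + z\zeta)$, for the complex bilinear extension of the inner product, is real.
That is impossible for a nonconstant polynomial in $z$. $\qquad \Box$

\section{Parabolic induction}

For a finite dimensional $\mh H^P$-module $V$, let $V[P]$ be the sum of the generalized weight spaces
for the weights with real part in $\mf a_P$. Since $\mf t^{P*}$ is central in $\mh H^P$, this is a direct
summand of $V$, and $V \mapsto V[P]$ is exact.

\begin{lem}\label{lem:4.1}
Let $\eta = (Q,\sigma,\mu)$ be unitary.
\begin{description}
\item[a)] If $\pi(\eta)[P] \neq 0$, then $|Q| \leq |P|$.
\item[b)] If $|Q| = |P|$, the composition factors of the $\mh H^P$-module $\pi(\eta)[P]$ are the
$\sigma_\mu \circ \psi_u^{-1}$, one for each $u \in W'(Q,P)$.
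\item[c)] Let $u_0 = w_\Pi w_Q$ and $P = u_0(Q)$. The sum $N$ of the spaces $u \otimes V_\sigma$ with
$u \in W'^Q \setminus \{u_0\}$ is an $\mh H^P$-submodule of $\pi(\eta)$. Every nonzero
$\mh H'$-submodule of $\pi(\eta)$ surjects onto $\pi(\eta)/N \cong \sigma_\mu \circ \psi_{u_0}^{-1}$.
\end{description}
\end{lem}
\emph{Proof.}
List the shortest representatives $u_1,u_2,\ldots$ of $W_P \backslash W' / W_Q$ by nondecreasing length.
By \eqref{eq:tri} the spaces $F_i = \sum_{j \leq i} \mh C[W_P] u_j \otimes V_\sigma$ are
$\mh H^P$-submodules. The weights of $F_i/F_{i-1}$ lie in the orbits $W_P u_i(\nu + \mu)$, with $\nu$ a
weight of $\sigma$. Now $\Re u_i(\nu + \mu)$ is a combination of the positive coroots $u_i(\alpha)^\vee$,
$\alpha \in Q$, with strictly negative coefficients. So it lies in $\mf a_P$ if and only if
$u_i(Q) \subset R_P$, and a) follows.

If moreover $|Q| = |P|$, then $u_i(R_Q) = R \cap \mh R P = R_P$. Thus $u_i(Q)$ is a basis of $R_P$
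consisting of positive roots, that is, $u_i(Q) = P$. Conversely each $u \in W'(Q,P)$ is one of the $u_i$,
its double coset is $u W_Q$, and $F_i/F_{i-1} \cong \sigma_\mu \circ \psi_u^{-1}$. This proves b).

In c), $u_0$ has maximal length in $W'^Q$, so we can list it last, and then $N$ is the penultimate $F_i$.
Since $W'$ permutes the spaces $u \otimes V_\sigma$ transitively, $N$ contains no nonzero $W'$-stable
subspace. Finally, $\pi(\eta)/N$ is irreducible. $\qquad \Box$
\\[2mm]

Let $\Sigma_P \subset \mf a^{P*}$ be the set of unit vectors $\beta$ for which
\[
R_\beta = \{ \alpha \in R : \alpha|_{\mf a^P} \in \mh R_{>0} \beta \}
\]
is not empty. The set $R_\beta$ is $W_P$-stable and its elements all have the same sign, which we call
the sign of $\beta$. We say that $\beta$ is simple if $R_\beta$ meets $\Pi$. In that case we put
$L = P \cup (R_\beta \cap \Pi)$ and we call $w_\beta = w_L w_P$ elementary. It satisfies
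$w_\beta(P) \subset L$ and $R(w_\beta) = R_\beta$, and its inverse is elementary for $w_\beta(P)$.

The elements $w \in W$ with $w(P) \subset \Pi$ correspond bijectively to the chambers of $\Sigma_P$ in
$\mf a^P$, and crossing a wall amounts to multiplying by an elementary element; see \cite{How}. We will
use three consequences. Every such $w$ is a product of elementary elements. Every $\beta \in \Sigma_P$ is
made simple by some such $w$. And the only $u \in W_L$ with $u(P) \subset L$ are $1$ and $w_\beta$.

\section{Intertwining operators}

If $w \in W'(P,Q)$ and $\sigma \cong \delta \circ \psi_w^{-1}$, there is a bijection
$I_w : V_\delta \to V_\sigma$ with $I_w \delta(h) = \sigma(\psi_w h) I_w$. It is unique up to a scalar.

\begin{lem}\label{lem:5.1}
One can choose a representative of every discrete series class of every $\mh H_P$, and maps $I_w$ between
these representatives, such that $I_u I_w = I_{uw}$. For real $k$ the $I_w$ can be taken unitary.
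\end{lem}
\emph{Proof.}
Fix $(P,\delta)$. Let $G$ be the group of permutations of $P$ that preserve inner products, $k$ and the
class of $\delta$. Write $\delta$ as a tensor product over the irreducible components of $P$, and collect
the isomorphic pairs (component, factor). Then $G = \prod_j G_j \wr S_{n_j}$, where $G_j$ is the analogous
group for a single pair $(P_j,\delta_j)$. The automorphism group of a connected Coxeter diagram of finite
type embeds in $S_3$, so $H^2(G_j,\mh C^\times) = 1$. Hence the maps $I_g$ on $V_{\delta_j}$ can be chosen
to form a representation of $G_j$. Letting $S_{n_j}$ permute the tensor factors, we obtain a representation
$I$ of $G$ on $V_\delta$ with $I(g)\delta(h)I(g)^{-1} = \delta(\psi_g h)$. We pull it back to the stabilizer
of $\delta$ in $W'(P,P)$. For real $k$, each $I(g)$ rescales the invariant inner product and has finite
order, so it is unitary.

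Represent every class associate to $(P,\delta)$ by $\delta \circ \psi_v^{-1}$ on $V_\delta$, for one chosen
$v \in W'$. If $w$ sends the class of $v$ to that of $v'$, put $I_w = I(v'^{-1} w v)$. $\qquad \Box$
\\[2mm]

We use these choices from now on, so that $w\xi \cong \eta$ becomes $w\xi = \eta$. Let $w\xi =
(Q,\sigma,w\lambda)$. The set $R(w^{-1})$ is $W_Q$-stable and disjoint from $R_Q$. So $d_{w^{-1}}$ is
central in $\mh H^Q$, and it acts on $\sigma_{w\lambda}$ by a nonzero polynomial in $\lambda$. As in
\cite[Section 3]{Sol} we define the intertwiner
\[
\pi(w,\xi)(h \otimes v) = h \tau_{w^{-1}} \otimes I_w v := h \phi_{w^{-1}} \otimes d_{w^{-1}}^{-1} I_w v .
\]
Both $\tau$ and $I$ are multiplicative, so as rational functions of $\lambda$
\begin{equation}\label{eq:mult}
\pi(u,w\xi) \, \pi(w,\xi) = \pi(uw,\xi) .
\end{equation}
For $\beta \in \Sigma_P$ and a weight $\gamma$ of $\delta$ we define the rank one $c$-function
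\[
c_\beta(\xi) = \prod\nolimits_{\alpha \in R_\beta} c_\alpha(\gamma + \lambda) .
\]
It does not depend on $\gamma$, and it is a nonzero rational function of the single variable
$t = \beta(\lambda)$. Clearly $c_{w\beta}(w\xi) = c_\beta(\xi)$. In the variable $t$ we have
$c_{-\beta}(t) = c_\beta(-t)$, by Corollary \ref{cor:3.2}.b. From \eqref{eq:phi} and
$R(w^{-1}) = -wR(w)$ we get
\begin{equation}\label{eq:lead}
\pi(w,\xi)(1 \otimes v) \in \prod_{\beta > 0,\, w\beta < 0} c_{-\beta}(\xi)^{-1} \; w^{-1} \otimes I_w v
\; + \sum_{u \in W'^Q,\, \ell(u) < \ell(w)} u \otimes V_\sigma .
\end{equation}

\begin{prop}\label{prop:5.2}
Let $\beta \in \Sigma_P$ be simple and $w = w_\beta$. The operator $T = \pi(w,\xi)$ depends only on
$t = \beta(\lambda)$. Put $J = c_{-\beta} T$ and $J' = c_\beta T^{-1}$.
\begin{description}
\item[a)] $J$ and $J'$ are regular and nonzero at every $t \in i\mh R \setminus \{0\}$.
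\item[b)] If $k$ is real, $T$ is regular and unitary on $i\mh R$.
\item[c)] For every $k$, $T$ is regular and invertible at $t = 0$. In particular $c_\beta$ does not
vanish at $0$.
\item[d)] If $c_\beta$ has a pole at $0$, then $w$ fixes $(P,\delta)$, acts on $\mf a^P$ as the reflection
in $\ker \beta$, and $T(0) = \pm 1$.
\end{description}
\end{prop}
\emph{Proof.}
The operator $T$ is induced from the corresponding operator for $\mh H^L = \mh H_L \otimes S(\mf t^{L*})$,
and the second tensor factor plays no role. So $T$ depends only on $t$, and we may assume that
$\mh H' = \mh H_L$. Then $\mf a^P$ is a line. Write $w\xi = (Q,\sigma,w\lambda)$ and let
$N \subset \pi(w\xi)$ be as in Lemma \ref{lem:4.1}.c, where now $u_0 = w^{-1}$. For $t \in i\mh R$ that
lemma gives
\begin{equation}\label{eq:N}
N[P] = 1 \otimes V_\sigma \ \text{ if } P = Q, \qquad N[P] = 0 \ \text{ otherwise.}
\end{equation}
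If $P = Q$, then $w = -1$ on $\mf a^P$. Hence for $t \in i\mh R \setminus \{0\}$ the modules $N$ and
$\delta_\lambda$ have no weight in common.\\
a) By \eqref{eq:lead}, $J(1 \otimes v) = w^{-1} \otimes I_w v + n_t(v)$, where $n_t : V_\delta \to N$ is
rational in $t$. Given $t_0 \in i\mh R \setminus \{0\}$, pick $x \in \mf t^*$ whose spectra on $N$ and on
$\delta_\lambda$ are disjoint at $t_0$. The intertwining property says that
\[
x \, n_t(v) - n_t(\delta_\lambda(x) v) = w^{-1} \otimes I_w \delta_\lambda(x) v - x (w^{-1} \otimes I_w v) .
\]
This is a linear equation for $n_t \in \Hom_{\mh C}(V_\delta,N)$ with coefficients polynomial in $t$, and
the operator on the left is invertible at $t_0$. So $n_t$ is regular at $t_0$. As $J$ commutes with $W$,
it is regular at $t_0$, and it is visibly nonzero. The same argument for $w^{-1}$ applies to $J'$.\\
b) Take a generic $t \in i\mh R$. By Proposition \ref{prop:2.2} the adjoint $T^*$ is an intertwiner.
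Formula \eqref{eq:lead}, for $w$ and for $w^{-1}$, gives
\begin{align*}
\inp{w \otimes v}{T^*(1 \otimes v')} & = \inp{T(1 \otimes v)}{w^{-1} \otimes v'}
 = c_{-\beta}(t)^{-1} \inp{I_w v}{v'} , \\
\inp{w \otimes v}{T^{-1}(1 \otimes v')} & = \overline{c_\beta(t)}^{\,-1} \inp{v}{I_w^{-1} v'} .
\end{align*}
The weights of $\delta$ are real by Corollary \ref{cor:3.2}.c, so
$\overline{c_\beta(t)} = c_\beta(-t) = c_{-\beta}(t)$ and the two lines agree. Thus $T^* - T^{-1}$ maps
$1 \otimes V_\sigma$ into the analogue of $N$ in $\pi(\xi)$, which shares no weight with
$\sigma_{w\lambda}$. Hence $T^* = T^{-1}$. The rational function $T$ is therefore bounded on $i\mh R$
outside a finite set, so it is regular and unitary on all of $i\mh R$.\\
c) Let $V_\sigma[[t]]$ be the family $\sigma_{w\lambda}$ with $t$ as a formal variable. It is a module
over the completion $\hat{\mh H}^Q$ at $W\gamma$, where $\gamma \in \mf t_Q$ is a weight of $\sigma$.
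Regularity of $T$ at $0$ means that
\begin{equation}\label{eq:lattice}
\tau_{w^{-1}} \otimes V_\sigma \subset \hat{\mh H} \otimes_{\hat{\mh H}^Q} V_\sigma[[t]]
\quad \text{inside} \quad \hat{\mh H} \otimes_{\hat{\mh H}^Q} V_\sigma((t)) .
\end{equation}
Apply Lemma \ref{lem:3.1} with $(k^\flat,\gamma^\flat)$ as in \eqref{eq:real}. By the formulas for $\Phi$,
the algebra $\Phi(\mh H_Q^\flat)$ acts on $V_\sigma[[t]]$ by operators independent of $t$, and $\Phi(x)$
acts as $x$ for $x \in \mf t^{Q*}$. So the pullback of $V_\sigma[[t]]$ is $V_{\sigma^\flat}[[t]]$, for a
discrete series representation $\sigma^\flat$ with real parameters. Furthermore $\Phi$ matches the
elements $\tau_{w^{-1}}$, and it matches their denominators $d_{w^{-1}}$ up to a unit of $\hat A$. Hence
\eqref{eq:lattice} is equivalent to the same statement for $\sigma^\flat$, which holds by b). Likewise
$T^{-1}$ is regular at $0$. By \eqref{eq:lead}, so is $1/c_\beta$.\\
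d) Now $1/c_{-\beta}$ vanishes at $0$. By c) and \eqref{eq:lead}, $T(0)$ embeds $1 \otimes V_\delta$ in
$N[P]$. So \eqref{eq:N} gives $P = Q$ and $\sigma = \delta$, and $T(0)$ preserves $1 \otimes V_\delta$.
By Schur's lemma $T(0)$ is a scalar. Since $w^2 = 1$, \eqref{eq:mult} shows that this scalar is $\pm 1$.
$\qquad \Box$
\\[2mm]

We call a unitary datum $\xi$ \emph{nonsingular} if no $c_\beta$, $\beta \in \Sigma_P$, vanishes at $\xi$.
Poles are allowed. This property depends only on the association class of $\xi$.

\begin{thm}\label{thm:5.3}
A unitary datum $\xi$ is nonsingular if and only if all $\pi(w,\xi)$ are regular and invertible at
$\lambda$. For real $k$ this is always the case, and the operators are unitary.
\end{thm}
\emph{Proof.}
For $w \in \Gamma$ the operator $\pi(w,\xi)$ is constant and invertible, and it is unitary for real $k$.
If $\xi$ is nonsingular and $w$ is elementary, then $T = J/c_{-\beta}$ and $T^{-1} = J'/c_\beta$ are
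regular by parts a) and c) of Proposition \ref{prop:5.2}. For general $w$ use \eqref{eq:mult}. In the
same way the claim for real $k$ follows from part b).

Conversely, given $\beta \in \Sigma_P$, choose $u$ such that $-u\beta$ is simple and let $w = w_{-u\beta}$.
Then $\pi(w,u\xi) = \pi(wu,\xi)\pi(u,\xi)^{-1}$ is regular, hence so is its leading coefficient
$1/c_\beta(\xi)$. $\qquad \Box$

\section{Classifying the intertwiners}

Let $W'_\xi$ be the stabilizer of $\xi$ in $W'(P,P)$, and put
\begin{equation}\label{eq:R}
\begin{aligned}
\Sigma_\xi & = \{ \beta \in \Sigma_P : \beta(\lambda) = 0 \text{ and } c_\beta \text{ has a pole at } \xi \} , \\
\mf R_\xi & = \{ r \in W'_\xi : r\beta > 0 \text{ for all positive } \beta \in \Sigma_\xi \} .
\end{aligned}
\end{equation}
For $\beta \in \Sigma_\xi$ choose $u \in W$ such that $u\beta$ is simple, and put
$s_\beta = u^{-1} w_{u\beta} u$. By Proposition \ref{prop:5.2}.d, $s_\beta$ lies in $W'_\xi$ and acts on
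$\mf a^P$ as the reflection in $\ker \beta$. This determines it, because $W(P,P)$ acts faithfully on
$\mf a^P$. As $W'_\xi$ preserves $\Sigma_\xi$, the latter is a root system. Its reflection group
$W_\xi^\circ = \langle s_\beta : \beta \in \Sigma_\xi \rangle$ acts simply transitively on the positive
systems, so $W'_\xi = W_\xi^\circ \rtimes \mf R_\xi$.

\begin{thm}\label{thm:6.1}
Let $k$ be arbitrary and let $\xi,\eta$ be unitary.
\begin{description}
\item[a)] $\Hom_{\mh H'}(\pi(\xi),\pi(\eta)) = 0$ unless $\xi$ and $\eta$ are associate.
\end{description}
Suppose in addition that $\xi$ is nonsingular.
\begin{description}
\item[b)] $\pi(g,\xi) = \pm 1$ for $g \in W_\xi^\circ$, and $r \mapsto \pi(r,\xi)$ is an algebra
isomorphism $\mh C[\mf R_\xi] \to \End_{\mh H'}(\pi(\xi))$.
\item[c)] If $w\xi = \eta$, then $\{ \pi(wr,\xi) : r \in \mf R_\xi \}$ is a basis of
$\Hom_{\mh H'}(\pi(\xi),\pi(\eta))$.
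\item[d)] $\pi(\xi)$ is completely reducible.
\end{description}
\end{thm}
\emph{Proof.}
a) A nonzero homomorphism embeds $\delta_\lambda$ in $\pi(\eta)[P]$, so $|Q| \leq |P|$. By Lemma
\ref{lem:4.1}.c its image $V$ has $V[u_0(Q)] \neq 0$. Then $\pi(\xi)[u_0(Q)] \neq 0$ as well, so
$|P| \leq |Q|$. Now apply Lemma \ref{lem:4.1}.b.\\
b) If $c_\beta$ has a pole at $\xi$, then $\beta(\lambda) = 0$. Indeed, otherwise we could make $\beta$
simple, and the invertible operator $T^{-1} = J'/c_\beta$ would vanish. It follows that for
$r \in \mf R_\xi$ the leading coefficient in \eqref{eq:lead} is nonzero. Looking at a longest $r$ in a
linear relation, we see that the $\pi(r,\xi)$ with $r \in \mf R_\xi$ are linearly independent.

Let $\beta \in \Sigma_\xi$. By \eqref{eq:mult}, Theorem \ref{thm:5.3} and Proposition \ref{prop:5.2}.d,
$\pi(s_\beta,P,\delta,\nu)$ is a constant $\pm 1$ for all $\nu \in \ker \beta$ near $\lambda$. In
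particular $\pi(g,\xi) = \chi(g)$ for a character $\chi : W_\xi^\circ \to \{\pm 1\}$. It remains to prove
that $\dim \End_{\mh H'}(\pi(\xi)) \leq |\mf R_\xi|$.

Let $B = S(\mf t^{P*})$, let $\mf m \subset B$ be the ideal of $\lambda$ and let $\mc O = B_{\mf m}$.
Consider the rational maps $f$ from $\mf t^P$ to $\bigoplus_{u \in W'^P} u \otimes V_\delta$, with $\mh H'$
acting on $f(\nu)$ by $\pi(P,\delta,\nu)$. Those regular at $\lambda$ form the submodule
\[
M = \Ind_{\mh H^P}^{\mh H'}(V_\delta \otimes \mc O), \qquad \text{and} \qquad M/\mf m M = \pi(\xi) .
\]
By \eqref{eq:mult}, multiplication by functions and the formula
\[
(g f)(\nu) = \chi(g) \, \pi(g,P,\delta,g^{-1}\nu) f(g^{-1}\nu)
\]
define an action of $\mh C(\mf t^P) \rtimes W_\xi^\circ$ on the rational maps, which commutes with $\mh H'$.
For $f \in M$ and $\beta \in \Sigma_\xi$, the map $f - s_\beta f$ lies in $M$ and vanishes on $\ker \beta$.
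Therefore $M$ is stable under the nil-Hecke algebra $\mc N$ generated by $B$ and the Demazure operators
$\beta^{-1}(1 - s_\beta)$, $\beta \in \Sigma_\xi$.

We recall the structure of $\mc N$, valid for any finite real reflection group \cite{Hil}. The ring $B$ is
free of rank $n = |W_\xi^\circ|$ over its ring of invariants $B^\circ$. The Demazure operator
$\partial \in \mc N$ of the longest element gives a perfect pairing $\partial(b b')$ with values in
$B^\circ$. Hence $\mc N = \End_{B^\circ}(B)$ is an algebra of $n \times n$ matrices, and it is free of rank
$n$ as a left $B$-module. The right $\mc N$-module $Y = \mc N / \mf m \mc N$ thus has dimension $n$, which
forces it to be irreducible.

Now $F = \Hom_{\mh H'}(M,\pi(\xi))$ is a right $\mc N$-module, and
\[
\End_{\mh H'}(\pi(\xi)) = \{ \varphi \in F : \varphi \mf m = 0 \} = \Hom_{\mc N}(Y,F) .
\]
By Frobenius reciprocity $F = \Hom_B(\mc O, \Hom_{\mh H_P}(\delta,\pi(\xi)))$, which is the generalized
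$\lambda$-eigenspace of $B$ in $\Hom_{\mh H_P}(\delta,\pi(\xi))$. So $V_\delta \otimes F$ is a submodule of
$\pi(\xi)[P]$ with $\dim F$ composition factors, all isomorphic to $\delta_\lambda$. Lemma \ref{lem:4.1}.b
gives $\dim F \leq |W'_\xi|$. Since $Y$ is irreducible,
\[
\dim \Hom_{\mc N}(Y,F) \leq \dim F / \dim Y \leq |W'_\xi| / |W_\xi^\circ| = |\mf R_\xi| .
\]
c) Compose with the isomorphism $\pi(w,\xi)$.\\
d) Let $V$ be an irreducible submodule of $\pi(\xi)$, and write $w_\Pi w_P \xi = (Q,\sigma,\mu)$. By Lemma
\ref{lem:4.1}.c, $\sigma_\mu$ is a quotient of $V[Q]$. As an $\mh H_Q$-module $V[Q]$ is discrete by Lemma
\ref{lem:4.1}.b, hence completely reducible by Corollary \ref{cor:3.2}.a. So $\mu$ is a weight of the
$S(\mf t^{Q*})$-module $\Hom_{\mh H_Q}(\sigma,V[Q])$, and $\sigma_\mu$ embeds in $V$. Consequently $V$ is
a quotient of $\pi(Q,\sigma,\mu) \cong \pi(\xi)$, that is, the image of an endomorphism $f$ of $\pi(\xi)$.
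The endomorphism algebra is semisimple by b), so $f = f f' f$ for some $f'$, and $V$ is the image of the
idempotent $f f'$. Thus every irreducible submodule is a direct summand, which implies d). $\qquad \Box$

\section{Admissible parameters}

\begin{thm}\label{thm:7.1}
If $k$ is admissible, then every unitary induction datum is nonsingular. Otherwise there are a unitary
datum $\xi$ and a $\beta \in \Sigma_P$ such that the function $c_\beta c_{-\beta}$ vanishes at $\xi$.
\end{thm}
\emph{Proof.}
Each $c_\beta$ involves only one component of $R$, and the $c$-functions of a parabolic subsystem are among
those of $R$. So we may assume that $R$ is irreducible. We allow ourselves to rescale $t$ by a positive
constant. Recall from Proposition \ref{prop:5.2}.c that $c_\beta$ never vanishes at $t = 0$.

If (i) holds, then by Corollary \ref{cor:3.2}.c all zeros of $c_\beta$ lie on $z\mh R$, and this line meets
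$i\mh R$ only in $0$. If some $k_\alpha$ lies in $i\mh R \setminus \{0\}$, we take $P = \emptyset$ and note
that $c_\alpha c_{-\alpha} = 1 - k_\alpha^2/\alpha^2$ has a zero on $i\mf a$. In the remaining cases $R$ has
two orbits, $k_1$ and $k_2$ are linearly independent over $\mh R$, and $m = \Re k_2 / \Re k_1$ is defined
and nonzero. By Corollary \ref{cor:3.2}.c every linear factor of $c_\beta$ is of the form
\[
[a,b] := t + a k_1 + b k_2 ,
\]
with unique $a,b \in \mh R$. It vanishes on $i\mh R \setminus \{0\}$ if and only if $b \neq 0$ and $m = -a/b$.
Below $\gamma$ denotes a point of the central character of $\delta$.
\\[1mm]
\emph{Type $I_2(2n)$.} Only $|P| = 1$ needs attention. Suppose that the root in $P$ has parameter $k_1$.
Then $\mh H_P$ has a onedimensional discrete series representation, and by Corollary \ref{cor:3.2}.c we may
assume that the root in $P$ takes the value $k_1$ on $\gamma$. With $\theta_j = j\pi/2n$, the roots in
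$R_\beta$ take the values $t \sin\theta_j + k_1 \cos\theta_j$ for $0 < j < 2n$, and they have parameter
$k_2$ exactly for odd $j$. So the denominator of $c_\beta$ does not involve $k_2$, and the factors of the
numerator that do are
\[
t \sin\theta_j + k_1 \cos\theta_j + k_2 \qquad j \text{ odd} .
\]
Both $c_\beta$ and $c_\beta c_{-\beta}$ therefore have an imaginary zero precisely when $|m| = \cos\theta_j$
for an odd $j < n$. The other choice of $P$ gives the inverse values.
\\[1mm]
\emph{Type $B_n$.} The set $P$ divides the coordinates into blocks of type $A$ and one block of type $B_p$,
$p \geq 0$. On a block of type $A_{l-1}$, Corollary \ref{cor:3.2} shows that the distinct coordinates of
$\gamma$ form a progression with step $k_1$ which is symmetric around $0$. So they are of the form $x k_1$
with $2x \in \mh Z$ and $|x| \leq (l-1)/2$. On the block $B_p$, join $j$ and $j'$ if
$\pm\gamma_j \pm \gamma_{j'} \in \{0,k_1\}$ for some signs. If a connected component of this graph contains
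a coordinate $\pm k_2$, then all its coordinates are $\pm k_2 + y k_1$ with $y \in \mh Z$ and $|y| \leq p-1$.
On the other components the coordinates lie in $\mh R k_1$, by Corollary \ref{cor:3.2}.c.

A factor with $b \neq 0$ can only occur if $\pm t$ is the common coordinate of $\lambda$ on a block
$A_{l-1}$. It comes from a root $\pm e_i$ or $\pm e_i \pm e_j$, with $i$ in that block and $j$ in the block
$B_p$. In both cases $b = \pm 1$, $2a \in \mh Z$ and $|a| \leq p + (l-1)/2 \leq n-1$. So there are no
imaginary zeros if $|m| \notin E(B_n)$.

If $|m| \in E(B_n)$, write $|m| = p + (l-1)/2$ with $l \in \{1,2\}$ and $l + p \leq n$. We work in
$B_{l+p}$, with $P$ of type $A_{l-1} \times B_p$. Put $\kappa = \mathrm{sign}(m) k_2$. The two points
\[
\pm (\kappa - (p-1)k_1, \ldots, \kappa - k_1, \kappa)
\]
are weights of onedimensional modules in type $B_p$. For one of them all coordinates have negative real
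part, so that module is discrete. Let $\delta$ be its product with the onedimensional discrete module of
type $A_{l-1}$, and take $t = \kappa - |m| k_1 \in i\mh R$. Up to order and signs, the coordinates of
$\gamma + \lambda$ are $\kappa - j k_1$ for $0 \leq j < p + l$. No root vanishes at this point, whereas some
root $\alpha \notin R_P$ takes the value $k_\alpha$ (a long root if $p > 0$, a short root if $p = 0$).
Hence $c_\beta c_{-\beta}$ vanishes.
\\[1mm]
\emph{Type $F_4$.} Rescaling the roots so as to interchange the two lengths replaces $m$ by $1/2m$. Up to
this symmetry there are three cases.

If $|P| < 3$, we can move $(P,\beta)$ into a proper parabolic subsystem. By the above this gives exactly
the values $|m| \in \{\frac12,1,\frac32,2\}$ from $B_3$. We assume henceforth that $|m|$ is none of these.

Let $P$ be of type $A_2 \times A_1$, with $A_2$ long. Then $\gamma$ takes the value $k_\alpha$ on each
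$\alpha \in P$, up to $W_P$. With $j \in \{0,\pm1\}$, the twenty roots in $R_\beta$ take the values
\[
t + jk_1 \pm \tfrac12 k_2, \quad 2t + jk_1, \quad 3t \pm \tfrac12 k_2 \quad \text{(short)}, \qquad
2t + jk_1 \pm k_2, \quad 4t + jk_1 \quad \text{(long)} .
\]
Adding the parameters, we see that an imaginary zero requires $|m| \in \{\frac23,1,2\}$.

Finally let $P$ be of type $B_3$. For real parameters with $k_1 \neq 0$ and $|k_2/k_1| \notin E(B_3)$, the
central characters of the discrete series of type $B_3$ are precisely the orbits of
\[
\gamma_1 = (k_2, k_2 + k_1, k_2 + 2k_1), \quad \gamma_2 = (k_2, k_2 - k_1, k_2 - 2k_1), \quad
\gamma_3 = (k_2 - k_1, k_2, k_2 + k_1) ,
\]
see \cite[Section 4]{HeOp} and \cite[Sections 6 and 7]{OpSo}. The same holds for our $k$. Indeed, no other
orbit occurs by \eqref{eq:real}, and these three do occur because
$(k,\gamma_i) \sim (\Re k, \Re \gamma_i)$ when $|m| \notin E(B_3)$. The set $R_\beta$ consists of $e_1$, the
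$e_1 \pm e_j$ and the $\frac12(1,\pm1,\pm1,\pm1)$. So for $\gamma = (y_1,y_2,y_3)$
\[
c_\beta = \frac{t + k_2}{t} \prod_{y = \pm y_j} \frac{t + y + k_1}{t + y}
\prod_{y = \pm y_1 \pm y_2 \pm y_3} \frac{t + y + 2k_2}{t + y} .
\]
After cancellation this becomes
\begin{align*}
\gamma_1 : \quad & [3,5]\,[1,3]\,[-1,3]\,[-3,1] \cdot
 \frac{1}{[0,0]\,[-2,-1]\,[-1,-1]\,[-3,-3]} , \\
\gamma_2 : \quad & [-3,5]\,[1,3]\,[-1,3]\,[3,1] \cdot
 \frac{[0,1]\,[1,1]\,[3,-1]}{[0,0]\,[-2,1]\,[1,-1]\,[3,-3]\,[0,-1]\,[-1,-1]\,[-3,1]} , \\
\gamma_3 : \quad & [2,3]\,[-2,3] \cdot
 \frac{[0,1]\,[0,5]\,[2,1]}{[0,0]\,[-1,1]\,[-1,-1]\,[0,-3]\,[-2,-1]} .
\end{align*}
The factors in front of the fractions give $m = \pm\frac13, \pm\frac35, \pm\frac23, \pm3$. For such a factor
$[a,b]$, neither $[a,b]$ nor $[-a,-b]$ occurs in the denominator, so it survives in
$c_\beta(t) c_\beta(-t)$. The other factors in the numerators give no new values of $|m|$.

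Altogether we found $|m| \in \{\frac13,\frac12,\frac35,\frac23,1,\frac32,2,3\}$. Together with their images
under $m \mapsto 1/2m$, these are the nonzero elements of $E(F_4)$. $\qquad \Box$
\\[2mm]

The failure for other parameters cannot be repaired by normalizing the intertwiners differently:

\begin{cor}\label{cor:7.2}
Suppose that $\Gamma = 1$ and that $k$ is not admissible. There are a unitary datum $\xi$ and an elementary
$w$ such that $\pi(\xi)$ is reducible, indecomposable and not isomorphic to $\pi(w\xi)$.
\end{cor}
\emph{Proof.}
Take $P,\delta,\beta$ from Theorem \ref{thm:7.1}, with a zero $t_0 \in i\mh R \setminus \{0\}$ of
$c_\beta c_{-\beta}$. We may assume that $\beta$ is simple, and we put $w = w_\beta$. The affine hyperplane
$\beta(\lambda) = t_0$ spans $i\mf a^P$, so it contains a point $\lambda$ with trivial stabilizer in $W(P,P)$.
By Frobenius reciprocity and Lemma \ref{lem:4.1}.b, both $\End_{\mh H}(\pi(\xi))$ and
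$\Hom_{\mh H}(\pi(\xi),\pi(w\xi))$ have dimension at most one. The intertwiners $J$ and $J'$ are nonzero at
$t_0$, and $J'J = c_\beta c_{-\beta} = 0$. So $J$ spans the second space and is not invertible. Its kernel
is a nonzero proper submodule of $\pi(\xi)$. $\qquad \Box$
\\[2mm]

This completes the proof of Theorem \ref{thm:0.1}. By Theorems \ref{thm:5.3}, \ref{thm:6.1} and
\ref{thm:7.1}, d) implies a), b) and c). Clearly a) implies b), and by Corollary \ref{cor:7.2} each of b) and
c) implies d). Theorem \ref{thm:0.2} follows from the same three theorems and \eqref{eq:mult}.

\section{Positive induction data}

\begin{thm}\label{thm:8.1}
Let $k$ be admissible and let $\xi = (P,\delta,\lambda)$ and $\eta = (Q,\sigma,\mu)$ be positive.
\begin{description}
\item[a)] If $w\xi = \eta$, then $\pi(w,\xi)$ is regular and invertible, and
$\{ \pi(wr,\xi) : r \in \mf R_\xi \}$ is a basis of $\Hom_{\mh H'}(\pi(\xi),\pi(\eta))$.
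\item[b)] If $\xi$ and $\eta$ are not associate and $\|\Re \mu\| \leq \|\Re \lambda\|$, then this space is zero.
\item[c)] The classes of irreducible quotients of $\pi(\xi)$ are in bijection with $\mathrm{Irr}(\mf R_\xi)$.
\item[d)] Every irreducible $\mh H'$-module is a quotient of $\pi(\xi)$ for a positive $\xi$, which is unique
up to association.
\end{description}
\end{thm}
\emph{Proof.}
Put $a = \Re \lambda$ and $L = \{ \alpha \in \Pi : \alpha(a) = 0 \}$. The stabilizer of $a$ in $W'$ is
$\Gamma_a \ltimes W_L$. Let $\pi_a$ denote induction to $\mh H_a = \Gamma_a \ltimes \mh H^L$. The map
$x \mapsto x + \inp{x}{a}$ defines an automorphism of $\mh H_a$ that fixes the roots in $R_L$. It identifies
the data for $\mh H_a$ with real part $a$ with the unitary ones, and it respects intertwiners and R-groups.
By Theorem \ref{thm:7.1} we may therefore apply Theorems \ref{thm:5.3} and \ref{thm:6.1} to $\pi_a(\xi)$.
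The R-group of $\xi$ for $\mh H_a$ is $\mf R_\xi$.

For a finite dimensional $\mh H'$-module $V$, let $V^a$ be the sum of the generalized weight spaces for the
weights $\nu$ with $(\Re \nu, a) = \|a\|^2$. This is an exact functor to $\mh H_a$-modules. Suppose that
$\|\Re \mu\| \leq \|a\|$. The weights of $\pi(\eta)$ are the $u(\nu + \mu)$, with $u \in W'^Q$ and $\nu$ a
weight of $\sigma$. Here $(u \Re \nu, a) \leq 0$ and $(u \Re \mu, a) \leq \|a\|^2$, so such a weight
contributes to $\pi(\eta)^a$ if and only if $u \Re \mu = a$. Each $W$-orbit in $\mf a$ contains only one
dominant point. Hence either $\pi(\eta)^a = 0$, or we can achieve $\Re \mu = a$ by applying an element of
$\Gamma$ to $\eta$. In the latter case $\pi(\eta)^a = \pi_a(\eta)$. By Frobenius reciprocity
\begin{equation}\label{eq:top}
\Hom_{\mh H'}(\pi(\xi),\pi(\eta)) = \Hom_{\mh H_a}(\pi_a(\xi),\pi(\eta)^a) .
\end{equation}
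If $w\xi = \eta$, then $w = g w_1$ with $g \in \Gamma$ and $w_1 \in W_L$, and $\pi(w_1,\xi)$ is induced from
$\mh H_a$. So a) and b) follow from \eqref{eq:top} and the unitary case.\\
c) The module $\pi_a(\xi)$ is completely reducible, and the classes of its irreducible summands $Y$
correspond to $\mathrm{Irr}(\mf R_\xi)$. The subspace $(\Ind_{\mh H_a}^{\mh H'} Y)^a = Y$ generates
$\Ind_{\mh H_a}^{\mh H'} Y$, so every proper submodule $U$ of the latter has $U^a = 0$. Consequently there is
a unique irreducible quotient $V$, and $Y$ is recovered from it as $V^a$.\\
d) Let $V$ be an irreducible quotient of both $\pi(\xi)$ and $\pi(\eta)$, say with $\|\Re \mu\| \leq \|a\|$.
Since $V^a \neq 0$, we may assume that $\Re \mu = a$. Then $V^a$ is a common quotient of the completely
reducible modules $\pi_a(\xi)$ and $\pi_a(\eta)$, so $\xi$ and $\eta$ are associate by Theorem \ref{thm:6.1}.a.

For the existence, let $y^+$ denote the dominant point nearest to $y \in \mf a$. There is a unique
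$P(y) \subset \Pi$ with $y - y^+ \in \mf a_{P(y)}^{--}$, and $y^+ \in \mf a^{P(y)}$. Among the weights $\nu$ of
a given irreducible module $V$ choose one for which $a = (\Re \nu)^+$ has maximal norm and, subject to that,
$P = P(\Re \nu)$ is minimal. Let $\lambda$ be the $\mf t^P$-component of $\nu$, so $\Re \lambda = a$. The
$\lambda$-eigenspace of $\mf t^{P*}$ in $V$ contains an irreducible $\mh H^P$-module $\delta_\lambda$. The real
part $y$ of any of its weights lies in $a + \mf a_P$, so $\|a\|^2 = (y,a) \leq (y^+,a)$. Maximality gives
$y^+ = a$. Then $P(y) \subset P$, and minimality gives $P(y) = P$. Thus $\delta$ is discrete and $V$ is a
quotient of $\pi(P,\delta,\lambda)$. $\qquad \Box$
\\[2mm]

Theorem \ref{thm:0.3} is the case $\Gamma = 1$. A restriction like the inequality in b) is necessary, and
it should also be understood in \cite[Theorem 0.2]{Sol}. For example, in type $A_1$ with $k > 0$ the
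Steinberg module embeds in the principal series with $\alpha(\mu) = k$.

\end{document}
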